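\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\NN{\mathbb{N}}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\pto{\overset{\mathrm{p}}{\to}}
\newcommand\cR{{\mathcal R}}
\newcommand\uc{{\underline c}}
\newcommand\tb{t_{\mathrm{b}}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand\floor[1]{\lfloor #1 \rfloor}

\begin{document}
\title{A short proof of convergence for\\ subcritical Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Achlioptas process builds a random graph step by step, a fixed rule choosing
each time among a few randomly offered edges. Riordan and Warnke proved that for
every size rule, including the sum and product rules, the component size
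distribution stays close to a deterministic limit with exponential tails until
the susceptibility diverges. Their proof couples an exploration process with
branching processes on a sequence of short time intervals.

We give a short proof of the full theorem. It treats the whole time interval at
once, and needs only calculus and the inequalities of Markov, Azuma--Hoeffding
and Gr\"onwall. It also identifies the limit as the solution of an explicit
system of differential equations, and shows that the power of the logarithm in
the error terms can be taken to be an absolute constant.
\end{abstract}

\section{Introduction}
Achlioptas processes, proposed by Dimitris Achlioptas in 2000, add an element of
choice to the Erd\H os--R\'enyi process. One begins with $n$ isolated vertices;
at every step two random edges are offered, and a rule $\cR$ decides which of
them enters the graph. More generally, an \emph{$\ell$-vertex rule} is offered
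$\ell$ random vertices and adds some of the edges between them. It is a
\emph{size rule} if its decision is a function of the sizes of the components
containing these vertices. We write $G_i=G_i^{\cR}$ for the graph after $i$ steps.

The theory is most complete for \emph{bounded-size} rules, which do not
distinguish between sizes above some constant. Following work of Bohman and
Frieze~\cite{BF}, these were analysed by Bohman and Kravitz~\cite{BK} and by
Spencer and Wormald~\cite{SW} using the differential equation
method~\cite{Wormald}, and their phase transition is now known in great
detail~\cite{KR,RWbsr}.

Unbounded size rules are harder. The best known is the \emph{product rule}, which
prefers the edge whose two component sizes have the smaller product. Simulations
suggested that its phase transition is discontinuous~\cite{ADS}, but Riordan and
Warnke~\cite{RWcont} disproved this. For such rules the natural differential
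equations form an infinite system with unbounded coefficients, in which every
equation may involve every unknown. In~\cite{RWunique} the same authors showed,
for a large class of rules, that the process converges \emph{if} this system has
a unique solution. In~\cite{RW} they avoided the equations, and proved
unconditionally that every size rule converges until its susceptibility
diverges. That theorem is our subject.

For a graph $G$ on $n$ vertices, $N_k(G)$ and $N_{\ge k}(G)$ count the vertices
whose component has size $k$ and at least $k$, respectively. The size of a
largest component is $L_1(G)$, and the \emph{susceptibility} is
$S(G)=\sum_k kN_k(G)/n$. Both $L_1$ and $S$ are non-decreasing under the addition
of edges. We abbreviate $G_{\floor{tn}}$ to $G_{tn}$, and $\pto$ stands for
convergence in probability as $n\to\infty$.

\subsection{Main result}
We give a new proof of the following result, which is Theorem~1 of~\cite{RW}.
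Size rules are defined formally in Section~\ref{sec:evo}.

\begin{theorem}[Riordan and Warnke]\label{thm:main}
For every $\ell$-vertex size rule $\cR$, where $\ell\ge2$, there are a time
$\tb\in[\frac{1}{\ell(\ell-1)},1]$ and functions $\rho_k:[0,\tb)\to[0,1]$,
$k\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] If $t\ge\tb$, then $S(G_{tn})\pto\infty$.
\item[(ii)] If $t<\tb$, then $\sum_k\rho_k(t)=1$, and there are $a,A,C>0$,
depending only on $\cR,\ell,t$, such that $\rho_k(u)\le Ae^{-ak}$ whenever
$k\ge1$ and $0\le u\le t$. Moreover, if $n\ge n_0(\cR,\ell,t)$, then with
probability at least $1-n^{-99}$ the bounds
\begin{gather}
|N_k(G_i)-\rho_k(i/n)n|\le(\log n)^Cn^{1/2},\label{eq:Nk}\\
|S(G_i)-{\textstyle\sum_{j\ge1}}j\rho_j(i/n)|\le(\log n)^Cn^{-1/2},\label{eq:S}\\
N_{\ge k}(G_i)\le Ae^{-ak}n\label{eq:tail}
\end{gather}
hold simultaneously for all $0\le i\le tn$ and $k\ge1$.
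\end{enumerate}
\end{theorem}

Our proof gives $C=12$ for all $\cR$, $\ell$ and $t$. It also shows that the
equations of~\cite{RWunique} have a unique solution on $[0,\tb)$; see
Section~\ref{sec:disc}.

The proof in~\cite{RW} cuts time into short intervals. On each of them it exposes
the offered vertices in two rounds, explores everything that could influence a
given component, and couples the result with two branching processes in turn.
Concentration is proved by a separate argument, and an induction over the
intervals assembles the limit and maintains the tail bounds. We need none of
these steps. We solve the differential equations, compare the process with the
solution by one application of Gr\"onwall's inequality, and bound the largest
component with one supermartingale.

Several ideas come from the theory of Smoluchowski's coagulation equation. The
closest earlier work is that of Norris~\cite[Section~2]{Norris}. For binary
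coagulation he constructs a minimal solution as an increasing limit of compactly
supported approximations, bounds its second moment by a quadratic differential
inequality, and proves uniqueness while that moment is finite. Our construction
of the limit follows this plan. Cancelling gain terms against loss terms, as we
do in Lemma~\ref{lem:conc}, is a familiar device in uniqueness proofs for such
equations (see, e.g., \cite{BC}), and following a generating function along a
curve imitates the method of characteristics for the multiplicative kernel (see,
e.g., \cite{NZ}). Collisions of more than two particles were studied by
Kolokoltsov~\cite{Kol}. Combining a martingale estimate with Gr\"onwall's
inequality is a standard form of the differential equation
method~\cite{DN,Warnke}. Finally, sums of fixed powers of the component sizes
were studied in~\cite{JL,SW}; in Lemma~\ref{lem:drift} we use a power of order
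$\log n$.

\section{Evolution of the component sizes}\label{sec:evo}
Let $\NN=\{1,2,\ldots\}$. An \emph{$\ell$-vertex size rule} assigns to each
$\uc=(c_1,\ldots,c_\ell)\in\NN^\ell$ a graph $\cR(\uc)$ on $[\ell]$ with at least
one edge. The graph $G_0$ has vertex set $[n]$ and no edges. Given $G_i$, choose
independent uniform vertices $v_1,\ldots,v_\ell$, and let $c_j$ be the size of
the component of $G_i$ containing $v_j$. Then $G_{i+1}$ is formed by adding
$v_jv_{j'}$ for each edge $jj'$ of $\cR(\uc)$. Loops and repeated edges do not
affect the components and may be discarded. A step removes at most $\ell$
components and creates at most $\ell$, so it changes $N_k$ by at most $\ell k$.

It is convenient to pretend that a step removes \emph{all} the components it is
offered and then puts back the results, including any components that did not
change. Give each component $J$ of $\cR(\uc)$ the weight $\sum_{j\in J}c_j$, and
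let $g_k(\uc)$ be $k$ times the number of components of weight $k$. If
$v_1,\ldots,v_\ell$ lie in distinct components of $G_i$, then
\begin{equation}\label{eq:step}
N_k(G_{i+1})-N_k(G_i)=g_k(\uc)-k\,|\{j:c_j=k\}|.
\end{equation}
Writing $|\uc|=c_1+\cdots+c_\ell$, we have $g_k(\uc)\ge0$, with equality for
$k>|\uc|$, and
\begin{equation}\label{eq:g}
\sum_k g_k(\uc)=|\uc|,\qquad\sum_k g_k(\uc)/k\le\ell-1 .
\end{equation}
For a non-negative sequence $y=(y_k)_{k\ge1}$ put
$y_\uc=y_{c_1}\cdots y_{c_\ell}$ and
\[
P_k(y)=\sum_{\uc\in\NN^\ell}g_k(\uc)\,y_\uc .
\]
Averaging \eqref{eq:step} leads to the system
\begin{equation}\label{eq:ode}
\rho_k'=P_k(\rho)-\ell k\rho_k,\qquad\rho_k(0)=\ind{k=1}\qquad(k\ge1).
\end{equation}

The natural Lipschitz constant of the first $m$ equations has order $m$. Since we
must follow components up to size at least $\log n$, a direct use of
Gr\"onwall's inequality would lose at least a power of $n$. However, in
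\eqref{eq:ode} the gain term $P_k$ is increasing in every variable, and the loss
term is linear. When we add up the amounts by which the process falls below
$\rho$, the large contributions of these two terms cancel, leaving a coefficient
that involves only the mean of $\rho$.

In Section~\ref{sec:tech} we state two technical results, one on
\eqref{eq:ode} and one on the random graph, and in Section~\ref{sec:deduce} we
deduce Theorem~\ref{thm:main}. They are proved in Sections~\ref{sec:ode}
and~\ref{sec:track}. Section~\ref{sec:disc} contains two further remarks.

\subsection{Main technical results}\label{sec:tech}
From now on $\ell\ge2$ and $\cR$ are fixed. All constants, including implicit
ones, may depend on $\cR$, $\ell$ and the time $t$ under consideration, and $n$
is assumed to be large in terms of these.

\begin{theorem}\label{thm:ode}
There are $\tb\in[\frac1{\ell(\ell-1)},1]$ and a solution $\rho=(\rho_k)_{k\ge1}$
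of \eqref{eq:ode} on $[0,\tb)$ such that the following holds for each $t<\tb$.
The sequence $\rho(t)$ is a probability distribution on $\NN$, its mean
$s(t)=\sum_kk\rho_k(t)$ satisfies
\begin{equation}\label{eq:blow}
s(t)\ge[\ell(\ell-1)(\tb-t)]^{-1},
\end{equation}
and there are $\alpha>0$ and $B\ge1$ such that
\begin{equation}\label{eq:exp}
\sum_kk\rho_k(u)e^{\alpha k}\le B\qquad\text{for all }0\le u\le t.
\end{equation}
\end{theorem}

To compare the process with this solution, set
\[
m=\lceil(\log n)^2\rceil\qquad\text{and}\qquad\delta=(\log n)^9n^{-1/2}.
\]
Call an integer $0\le i<\tb n$ \emph{good} if
\begin{equation}\label{eq:good}
L_1(G_i)\le m\qquad\text{and}\qquad\sum_k|N_k(G_i)/n-\rho_k(i/n)|\le\delta .
\end{equation}

\begin{theorem}\label{thm:track}
For each $t<\tb$ there is a constant $D>0$ such that, with probability at least
$1-n^{-99}$, every $i\le tn$ is good and $L_1(G_{tn})\le D\log n$.
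\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:deduce}
Take $\tb$ and $\rho$ from Theorem~\ref{thm:ode}, fix $t<\tb$, and put $C=12$,
$A=B+1$ and $a=\min\{\alpha,1/(3D)\}$. The assertions about $\rho$ in (ii) are
immediate. Suppose that the event in Theorem~\ref{thm:track} holds, and let
$i\le tn$. Then \eqref{eq:good} gives \eqref{eq:Nk}. Together with
\eqref{eq:exp} it also gives \eqref{eq:S}, since
\[
|S(G_i)-s(i/n)|\le m\delta+\sum_{k>m}k\rho_k(i/n)
\le m\delta+Be^{-\alpha m}\le(\log n)^{12}n^{-1/2}.
\]
If $k>D\log n$, then $N_{\ge k}(G_i)=0$. Otherwise
$\delta\le n^{-1/3}\le e^{-k/(3D)}$, and so
$N_{\ge k}(G_i)/n\le Be^{-\alpha k}+\delta\le Ae^{-ak}$. This proves
\eqref{eq:tail}, and hence (ii).

Now let $t\ge\tb$. For any fixed $u<\tb$, by \eqref{eq:S} and \eqref{eq:blow},
with probability tending to $1$ we have
\[
S(G_{tn})\ge S(G_{un})\ge[\ell(\ell-1)(\tb-u)]^{-1}-1 .
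\]
Since $u$ may be arbitrarily close to $\tb$, this proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:ode}}\label{sec:ode}
We obtain $\rho$ by iteration. Let $y^{(0)}=0$, and for $r\ge0$ and $t\ge0$ define
\begin{equation}\label{eq:iter}
y^{(r+1)}_k(t)=\ind{k=1}e^{-\ell t}
+\int_0^te^{-\ell k(t-u)}P_k\bigl(y^{(r)}(u)\bigr)\dd u .
\end{equation}
Since $P_k$ is increasing, induction shows that $0\le y^{(r)}\le y^{(r+1)}$
coordinatewise, and that $y_k^{(r)}=0$ for $k>\ell^r$. Set
$\rho_k(t)=\lim_{r\to\infty}y_k^{(r)}(t)$ and $s(t)=\sum_kk\rho_k(t)$, allowing
infinite values for the moment, and let
\[
\tb=\sup\{t\ge0:\text{ $s$ is bounded on $[0,t]$}\}.
\]

Fix $r\ge1$, write $y=y^{(r)}$, and consider the finite sums
\[
M(t,\theta)=\sum_ky_k(t)e^{\theta k}\qquad\text{and}\qquad
M_j=\partial_\theta^jM\qquad(\theta\ge0,\ j\ge0).
\]
By \eqref{eq:iter} we have
$y_k'=P_k(y^{(r-1)})-\ell ky_k\le P_k(y)-\ell ky_k$. As $k^je^{\theta k}$ is
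non-decreasing in $k$, \eqref{eq:g} gives
$\sum_kg_k(\uc)k^je^{\theta k}\le|\uc|^{j+1}e^{\theta|\uc|}$. Since
$M^\ell=\sum_\uc y_\uc e^{\theta|\uc|}$, it follows that
\begin{equation}\label{eq:pde}
\partial_tM_j\le\partial_\theta^{j+1}(M^\ell)-\ell M_{j+1}.
\end{equation}
We use this for $j=0$, $1$ and $2$ in turn.

\smallskip\noindent\emph{Mass.}
For $j=0$, \eqref{eq:pde} reads $\partial_tM\le\ell M_1(M^{\ell-1}-1)$. The right
side is $M-1$ times a continuous function, and $M(0,0)=1$. Hence $M(t,0)\le1$
for all $t$, and so $\sum_k\rho_k(t)\le1$.

\smallskip\noindent\emph{Mean.}
For $j=1$ and $\theta=0$ we obtain
\[
\partial_tM_1\le\ell M_2(M^{\ell-1}-1)+\ell(\ell-1)M^{\ell-2}M_1^2
\le\ell(\ell-1)M_1^2 .
\]
Dividing by $M_1^2>0$, integrating, and letting $r\to\infty$ gives
\[
1/s(t)\ge1/s(u)-\ell(\ell-1)(t-u)\qquad\text{for }0\le u\le t.
\]
Thus $\tb\ge u+[\ell(\ell-1)s(u)]^{-1}$ whenever $s$ is bounded on $[0,u]$. This
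proves \eqref{eq:blow} and, as $s(0)=1$, the lower bound on $\tb$.

\smallskip\noindent\emph{Exponential moment.}
Fix $t<\tb$, and choose $B$ with $s\le B-1$ on $[0,t]$. Consider a point
$(u,\theta)$ with $u\le t$ at which $\theta M_2\le1$. Each $M_j$ increases with
$\theta$, and $M\le M_1\le M_2$. So at this point
\begin{equation}\label{eq:M1}
M\le M_1\le s(u)+\theta M_2\le B\qquad\text{and}\qquad M\le1+\theta M_1\le1+\theta B,
\end{equation}
whence $M^{\ell-1}-1\le(\ell-1)B^{\ell-1}\theta$. The product rule for
derivatives writes $\partial_\theta^3(M^\ell)$ as a sum of $\ell^3$ terms. Of
these, $\ell$ equal $M_3M^{\ell-1}$. Each of the others equals
$M_2M_1M^{\ell-2}$ or $M_1^3M^{\ell-3}$, and so is at most $B^{\ell-1}M_2$. With
$K=\ell^3B^{\ell-1}$, the case $j=2$ of \eqref{eq:pde} therefore gives
\[
\partial_tM_2\le K(\theta M_3+M_2)\qquad\text{wherever }\theta M_2\le1 .
\]
Now let $\theta(u)=e^{-Ku}/2$ and $h(u)=\theta(u)M_2(u,\theta(u))$. For $u\le t$,
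\[
h'=\theta\,(\partial_tM_2-K\theta M_3-KM_2)\le0\qquad\text{whenever }h\le1 .
\]
Since $h(0)=\sqrt e/2<1$, we conclude that $h<1$ throughout $[0,t]$. Put
$\alpha=\theta(t)$, which does not depend on $r$. By \eqref{eq:M1} we have
$M_1(u,\alpha)\le M_1(u,\theta(u))\le B$ for $u\le t$, and letting $r\to\infty$
proves \eqref{eq:exp}.

\smallskip\noindent\emph{The limit.}
By monotone convergence, \eqref{eq:iter} holds with $\rho$ in place of both
iterates. As $P_k(\rho)\le\ell k$, each $\rho_k$ is continuous. By
\eqref{eq:exp}, the series $\sum_kk\rho_k$ and $\sum_\uc|\uc|\rho_\uc$ converge
uniformly on $[0,t]$ for each $t<\tb$. Hence $P_k(\rho)$ is continuous, $\rho$
solves \eqref{eq:ode} on $[0,\tb)$, and these equations may be summed over $k$.
By \eqref{eq:g}, the total mass $\mu=\sum_k\rho_k$ satisfies
$\mu'=\ell s(\mu^{\ell-1}-1)$ and $\mu(0)=1$, so $\mu=1$ on $[0,\tb)$. By
\eqref{eq:g} again, the positive function $\sum_k\rho_k/k$, which starts at $1$,
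has derivative at most $(\ell-1)-\ell=-1$ on $[0,\tb)$. Thus $\tb\le1$.\qed

\subsection{Proof of Theorem~\ref{thm:track}}\label{sec:track}
Fix $t<\tb\le1$, and let $\alpha$ and $B$ be as in \eqref{eq:exp}. Write
$x_k(u)=N_k(G_{un})/n$. Given $G_{un}$, the sizes $c_1,\ldots,c_\ell$ offered in
the next step are independent with distribution $x(u)$. We shall show that each
of the two conditions in \eqref{eq:good} protects the other.

\subsubsection{Concentration while the components are small}
We use two standard inequalities. The Azuma--Hoeffding inequality states that a
martingale with $X_0=0$ and increments bounded in absolute value by $c$ satisfies
$\Pr(|X_i|\ge\lambda)\le2\exp(-\lambda^2/(2ic^2))$. Gr\"onwall's inequality
states that if $\Phi$ is Lipschitz on $[0,u]\subseteq[0,1]$, with $\Phi(0)=0$ and
$\Phi'\le\gamma\Phi+\varepsilon$ almost everywhere for constants
$\gamma,\varepsilon\ge0$, then $\Phi(u)\le\varepsilon e^\gamma$.

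\begin{lemma}\label{lem:conc}
With probability at least $1-n^{-100}$, every $i\le tn$ with $L_1(G_i)\le m$ is
good.
\end{lemma}

\begin{proof}
Let $\eta=m^2n^{-1/2}$. For $k\le m$ let $z_k$ be the continuous function with
$z_k(0)=\ind{k=1}$ whose slope on each interval $(i/n,(i+1)/n)$ is
\[
z_k'=\E\bigl(N_k(G_{i+1})-N_k(G_i)\bigm|G_i\bigr).
\]
Then $nx_k(i/n)-nz_k(i/n)$ is a martingale with increments bounded by $2\ell m$.
For each $i\le tn$, its absolute value exceeds $n\eta/2$ with probability at most
$2\exp(-m^2/(32\ell^2))$. Between consecutive multiples of $1/n$, the function
$x_k$ is constant and $z_k$ moves by at most $\ell m/n\le\eta/2$. So by a union
bound, with probability at least $1-n^{-100}$,
\begin{equation}\label{eq:azuma}
|x_k(u)-z_k(u)|\le\eta\qquad\text{for all $k\le m$ and $u\le t$.}
\end{equation}
Assume \eqref{eq:azuma}, and fix $i\le tn$ with $L_1(G_i)\le m$. The rest of the
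argument is deterministic, and takes place on the interval $[0,i/n]$.

On this interval all components have size at most $m$, so in each step
\eqref{eq:step} fails with conditional probability at most $\binom\ell2m/n$. Both
sides of \eqref{eq:step} are bounded in absolute value by $\ell k$. Hence, for
$k\le m$, almost everywhere
\begin{equation}\label{eq:zdrift}
z_k'\ge P_k(x)-\ell kx_k-\ell^3m^2/n\ge P_k(x)-\ell kx_k-\eta .
\end{equation}

Write $\xi_+=\max\{\xi,0\}$, and let $w_k=(\rho_k-x_k)_+$ and $W=\sum_kw_k$. Since
$x$ and $\rho$ are probability distributions, $\sum_k|x_k-\rho_k|=2W$. We have
$x\ge\rho-w\ge0$, so changing one factor at a time gives
\[
\rho_\uc-x_\uc\le\rho_\uc-(\rho-w)_\uc
\le\sum_{j=1}^\ell w_{c_j}\prod_{j'\ne j}\rho_{c_{j'}} .
\]
Multiply by $g_k(\uc)$, and sum over $\uc$ and $k$ using \eqref{eq:g}. This yields
\begin{equation}\label{eq:gain}
\sum_k\bigl(P_k(\rho)-P_k(x)\bigr)_+
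\le\sum_\uc|\uc|\sum_{j=1}^\ell w_{c_j}\prod_{j'\ne j}\rho_{c_{j'}}
=\ell\sum_kkw_k+\ell(\ell-1)sW .
\end{equation}
The first term on the right is the one that the loss term will cancel.

Consider the Lipschitz function $\Phi=\sum_{k\le m}(\rho_k-z_k)_+$, which
vanishes at $0$. By \eqref{eq:azuma}, for $k\le m$ we have
$\ind{\rho_k>z_k}(\rho_k-x_k)\ge w_k-\eta$. Using \eqref{eq:ode},
\eqref{eq:zdrift} and \eqref{eq:gain}, we find that almost everywhere
\begin{align*}
\Phi'&=\sum_{k\le m}\ind{\rho_k>z_k}(\rho_k'-z_k')\\
&\le\sum_k\bigl(P_k(\rho)-P_k(x)\bigr)_+-\ell\sum_{k\le m}k(w_k-\eta)+m\eta\\
&\le\ell(\ell-1)sW+\ell\sum_{k>m}kw_k+2\ell m^2\eta .
\end{align*}
By \eqref{eq:exp} we have $s\le B$ and
$\sum_{k>m}kw_k\le\sum_{k>m}k\rho_k\le Be^{-\alpha m}\le\eta$. With
\eqref{eq:azuma}, the latter bound also gives $W\le\Phi+(m+1)\eta$. Therefore
$\Phi'\le\ell^2B\Phi+O(m^2\eta)$. By Gr\"onwall's inequality, $\Phi(i/n)$, and
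hence $2W(i/n)$, is $O(m^2\eta)=O((\log n)^8n^{-1/2})$. This is less than
$\delta$, so $i$ is good.
\end{proof}

\subsubsection{Growth of the largest component}
Define $p$ by $\ell^p=n^{1/4}$, and let $b=p/\alpha$. Both are constant multiples
of $\log n$, so $p\ge1$ and $1\le b\le m$. Set
\[
Z_i=nb^p+\sum_H|H|^p,
\]
where $H$ runs over the components of $G_i$. We charge each merger to the largest
of the offered components. Its size grows by a factor of at most $\ell$, so the
$p$th power of its size grows by a factor of at most $n^{1/4}$. This is small
enough for the error $\delta$ to be harmless.

\begin{lemma}\label{lem:drift}
Let $\kappa=\ell B^{\ell-1}/\alpha$. If $i\le tn$ is good, then
\[
\E(Z_{i+1}\mid G_i)\le(1+\kappa p/n)Z_i .
\]
\end{lemma}

\begin{proof}
Condition on $G_i$, and for $1\le j\le\ell$ put $q_j=\max\{c_j,b\}$ and
$Y_j=|\uc|-c_j$. Suppose that $c_j$ is the largest of the offered sizes. The
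components meeting $\{v_1,\ldots,v_\ell\}$ contain at most $c_j+Y_j$ vertices in
total. So they contribute at least $c_j^p$ to $Z_i$ and, after merging, at most
$(c_j+Y_j)^p$ to $Z_{i+1}$. By convexity,
\[
Z_{i+1}-Z_i\le(c_j+Y_j)^p-c_j^p\le q_j^p\bigl((1+Y_j/q_j)^p-1\bigr).
\]
Here $1+Y_j/q_j\le\ell$. Thus, whichever size is largest,
\begin{equation}\label{eq:dZ}
Z_{i+1}-Z_i\le\sum_{j=1}^\ell q_j^p\,f_{q_j}(Y_j),\qquad\text{where}\quad
f_q(Y)=\min\{e^{pY/q}-1,\ n^{1/4}\}.
\end{equation}

Fix $j$ and $q\in[b,m]$. Since $p=\alpha b$ and $b/q\le1$, convexity gives
$f_q(Y)\le(b/q)(e^{\alpha Y}-1)$. Now $Y_j$ is a sum of $\ell-1$ independent
sizes with distribution $x(i/n)$. If they had distribution $\rho(i/n)$ instead,
then by \eqref{eq:exp} the mean of $f_q(Y_j)$ would be at most
$(b/q)(B^{\ell-1}-1)$. As $i$ is good and $0\le f_q\le n^{1/4}$, the change of
distribution alters this mean by at most $\ell\delta n^{1/4}\le1/m\le b/q$. Hence
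\[
\E f_q(Y_j)\le B^{\ell-1}b/q .
\]
The vertex $v_j$ is independent of $Y_j$, and lies in a given component $H$ with
probability $|H|/n$. In that case $q_j$ equals $q_H=\max\{|H|,b\}\in[b,m]$. So
\eqref{eq:dZ} gives
\[
\E(Z_{i+1}-Z_i\mid G_i)\le\ell\sum_H\frac{|H|}n\,q_H^p\,\frac{B^{\ell-1}b}{q_H}
\le\frac{\kappa p}n\sum_Hq_H^p\le\frac{\kappa p}n\,Z_i,
\]
where the last step uses $q_H^p\le b^p+|H|^p$.
\end{proof}

\subsubsection{Completing the proof}
Let $\tau$ be the first $i\le tn$ that is not good, or $\floor{tn}$ if there is no
such $i$. By Lemma~\ref{lem:drift}, the sequence $(1+\kappa p/n)^{-i}Z_i$ stopped
at $\tau$ is a supermartingale. Since $\tau\le n$,
\[
\E\bigl(L_1(G_\tau)^p\bigr)\le\E Z_\tau\le e^{\kappa p}Z_0\le2n(e^\kappa b)^p .
\]
Define the constant $D$ by $D\log n=\ell^{408}e^\kappa b$. Markov's inequality
gives
\[
\Pr\bigl(L_1(G_\tau)>D\log n\bigr)\le2n\,\ell^{-408p}=2n^{-101}.
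\]
So with probability at least $1-n^{-99}$, we have $L_1(G_\tau)\le D\log n\le m$
and the event in Lemma~\ref{lem:conc} holds. Then $\tau$ itself is good. By the
definition of $\tau$, this means that every $i\le tn$ is good and
$\tau=\floor{tn}$. This proves Theorem~\ref{thm:track}, and with it
Theorem~\ref{thm:main}.\qed

\section{Uniqueness and other rules}\label{sec:disc}
\subsection{Uniqueness before the blow-up}
Suppose that $\sigma=(\sigma_k)_{k\ge1}$ is a sequence of non-negative
differentiable functions on $[0,\tb)$ with
\begin{equation}\label{eq:super}
\sigma_k(0)=\ind{k=1},\qquad\sum_k\sigma_k\le1,\qquad
\sigma_k'\ge P_k(\sigma)-\ell k\sigma_k .
\end{equation}
If $\sigma\ge y^{(r)}$, then $e^{\ell kt}(\sigma_k-y_k^{(r+1)})$ starts at $0$ and
has non-negative derivative, so $\sigma\ge y^{(r+1)}$. By induction
$\sigma\ge\rho$, and since $\sum_k\rho_k=1$ we get $\sigma=\rho$. This is the
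minimality argument of Norris~\cite{Norris}.

The system in~\cite{RWunique} has an extra size $\infty$, carrying the mass
$1-\sum_k\sigma_k$. Whatever sizes are offered, a step removes at most
$k\,|\{j:c_j=k\}|$ vertices from components of size $k$. So for the size rules
considered there, every solution of that system satisfies \eqref{eq:super}, and
therefore equals $\rho$ on $[0,\tb)$. Our argument says nothing about uniqueness
after $\tb$, or about the conjecture of~\cite{RW} that $\tb$ is also the time at
which a giant component appears.

\subsection{Variants of the process}
The proof also covers the variants mentioned in~\cite{RW}. If $\cR(\uc)$ is
random, replace $g_k(\uc)$ by its expectation. The rule may add any edges among
the offered vertices when two of them share a component, since
Lemma~\ref{lem:conc} treats such steps as errors and \eqref{eq:dZ} holds for every
choice of edges. Finally, it suffices that in each of the first $n$ steps every
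$\ell$-tuple is offered with conditional probability at most
$(1+O(1/n))n^{-\ell}$. This is the case when one offers distinct vertices, or the
ends of $\ell/2$ new edges. The drift in \eqref{eq:zdrift} then changes by
$O(m/n)$, which is absorbed by $\eta$, and Lemma~\ref{lem:drift} holds with
$\kappa$ doubled.

\end{document}
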